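\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A characterization of the hyperbolic space]{Positive eigenfunctions, the maximum principle, and a characterization of the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of X. Wang says that a compact manifold $M^{n}$ with $Ric\geq-(n-1)$ is hyperbolic if the bottom of the spectrum of its universal covering is $(n-1)^{2}/4$. We give a short proof that uses no entropy, no comparison theorem and no splitting theorem. It applies the strong maximum principle to a positive eigenfunction whose logarithmic gradient is as large as possible.
\end{abstract}
\maketitle

\section{Introduction}

A lower bound for the Ricci curvature limits how fast a complete Riemannian manifold $N$ can spread out. One way to measure this spreading is by the bottom of the spectrum
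\[
\lambda_{0}(N)=\inf_{0\neq u\in C_{c}^{\infty}(N)}\frac{\int_{N}|\nabla u|^{2}}{\int_{N}u^{2}},
\]
for which the basic comparison result goes back to \cite{C}.

\begin{theorem}[Cheng]
Every complete $N^{n}$ with $Ric\geq-(n-1)$ has $\lambda_{0}(N)\leq(n-1)^{2}/4$.
\end{theorem}

The hyperbolic space $\mathbb{H}^{n}$ attains this bound \cite{McK}, but so do many conformally compact manifolds \cite{Lee}. For $n\geq3$, Li and J. Wang \cite{LW} showed that an extremal manifold with more than one end is a warped product. For coverings of compact manifolds there is complete rigidity. This was conjectured by J. Wang and proved by X. Wang \cite{W}.

\begin{theorem}[Main Theorem; X. Wang]\label{main}
Suppose that $(M^{n},g)$ is compact with $Ric\geq-(n-1)$, and that its universal covering satisfies $\lambda_{0}(\widetilde{M})=(n-1)^{2}/4$. Then $\widetilde{M}$ is isometric to $\mathbb{H}^{n}$.
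\end{theorem}

We know of three earlier proofs, and each passes through an entropy. The original one combines Ledrappier's inequality $4\lambda_{0}\leq\beta$ for the Kaimanovich entropy $\beta$ \cite{K,L} with an integral formula on the Martin boundary and with the sharp gradient estimate and splitting lemma of \cite{LW}. Ledrappier and X. Wang \cite{LeW} then proved that $M$ is hyperbolic whenever its volume entropy $v$ equals $n-1$, by constructing a Patterson--Sullivan measure on the Busemann boundary. This is a stronger theorem, since $4\lambda_{0}\leq v^{2}\leq(n-1)^{2}$. The shortest proof so far is due to Liu \cite{Liu}. He uses volume and Laplacian comparison on large annuli, together with a covering argument, to find a limit $u$ of distance functions with $\Delta u=n-1$ in the sense of distributions. The conclusion then comes from elliptic regularity, the splitting lemma of \cite{LW} and the boundedness of the curvature.

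The proof given here works directly with the equation $\Delta f=-\lambda_{0}f$. It involves only smooth functions and pointwise identities, and it has three steps.
\begin{enumerate}
\item Because $M$ is compact, there is a positive solution $f$ on $\widetilde{M}$ for which $|\nabla\log f|$ attains its maximum.
\item When $\lambda_{0}=(n-1)^{2}/4$, the Bochner formula shows that $|\nabla\log f|^{2}$ is a subsolution of a linear elliptic equation. It is therefore constant, and this forces $D^{2}\psi=\psi g$ for $\psi=f^{-2/(n-1)}$.
\item The second Bianchi identity, evaluated where the curvature is farthest from $-1$, shows that the curvature is $-1$ everywhere.
\end{enumerate}
Beyond elementary Riemannian geometry we need only textbook linear elliptic theory. Cheng's inequality for $\widetilde{M}$ comes out of the same argument, so we do not need to quote it. We do not obtain the volume entropy theorem of \cite{LeW}.

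The ingredients have precedents. The computation in the second step is a form of the one behind the gradient estimates of Cheng--Yau \cite{CY} and Li--Wang \cite{LW}, arranged as an exact identity. Translating solutions until a gradient quantity attains its supremum, and then using the strong maximum principle, is a familiar device on $\mathbb{R}^{n}$; see \cite{Mo,CGS}. Recentering by deck transformations appears in \cite{Liu}, and in the recent work \cite{WZ,BC} on scalar curvature analogues of Theorem \ref{main}. The third step is an infinitesimal version of an observation of Munteanu recorded in \cite[Theorem 6]{LeW}. What appears to be new is that maximizing over all positive eigenfunctions at the bottom of the spectrum leads straight to the equality case, so that no averaging argument is needed.

Section 2 produces the extremal eigenfunction, Section 3 contains the two computations, and Section 4 puts them together.

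\section{Positive eigenfunctions}

Throughout, $M$ is compact, connected and without boundary, $n\geq2$, and $\Delta=\operatorname{tr}D^{2}$. We write $\Gamma$ for the group of deck transformations and fix a point $o\in\widetilde{M}$. No curvature assumption is made in this section. For $\lambda\in\mathbb{R}$ let
\[
\mathcal{K}_{\lambda}=\{f\in C^{\infty}(\widetilde{M}):\ f>0,\ \Delta f=-\lambda f,\ f(o)=1\}.
\]

We use Harnack's principle in the following standard form. \emph{Let $\Omega_{j}\ni o$ be an increasing sequence of domains with union $\widetilde{M}$. Let $f_{j}>0$ solve $\Delta f_{j}=-\lambda_{j}f_{j}$ on $\Omega_{j}$, with $f_{j}(o)=1$ and $\lambda_{j}\rightarrow\lambda$. Then a subsequence converges in $C_{loc}^{2}$ to an element of $\mathcal{K}_{\lambda}$.} Indeed, on each compact set the local Harnack inequality \cite[Theorem 8.20]{GT} bounds $f_{j}$ above and below by positive constants for large $j$. The interior Schauder estimates \cite[Theorem 6.2]{GT} and the Arzel\`{a}--Ascoli theorem then give the subsequence. In particular, $\mathcal{K}_{\lambda}$ is compact in $C_{loc}^{2}$.

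The first lemma is classical (see \cite{FS,S}).

\begin{lemma}\label{exist}
If $\lambda_{0}=\lambda_{0}(\widetilde{M})>0$, then $\mathcal{K}_{\lambda_{0}}$ is not empty.
\end{lemma}

\begin{proof}
Since $\lambda_{0}>0$, $\widetilde{M}$ is noncompact. Exhaust it by smooth relatively compact domains containing $o$. Their first Dirichlet eigenvalues decrease to $\lambda_{0}$, by the definition of $\lambda_{0}$. Apply Harnack's principle to the positive first eigenfunctions, normalized to be $1$ at $o$.
\end{proof}

\begin{lemma}\label{extremal}
If $\mathcal{K}_{\lambda}$ is not empty, then there are $f\in\mathcal{K}_{\lambda}$ and $p\in\widetilde{M}$ such that
\[
|\nabla\log h|(y)\leq|\nabla\log f|(p)\qquad\text{for all }h\in\mathcal{K}_{\lambda},\ y\in\widetilde{M}.
\]
In particular, $|\nabla\log f|$ attains its maximum over $\widetilde{M}$ at $p$.
\end{lemma}

\begin{proof}
Take a compact set $F\subset\widetilde{M}$ whose $\Gamma$-translates cover $\widetilde{M}$. The continuous function $(h,x)\mapsto|\nabla\log h|(x)$ on the compact space $\mathcal{K}_{\lambda}\times F$ has a maximum point $(f,p)$. Given $h\in\mathcal{K}_{\lambda}$ and $y\in\widetilde{M}$, write $y=\gamma x$ with $\gamma\in\Gamma$ and $x\in F$. Then $h_{\gamma}=(h\circ\gamma)/h(\gamma o)$ belongs to $\mathcal{K}_{\lambda}$, so
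\[
|\nabla\log h|(y)=|\nabla\log h_{\gamma}|(x)\leq|\nabla\log f|(p).\qedhere
\]
\end{proof}

\section{The Bochner and Bianchi identities}

For a smooth function $b$ we set
\[
Q=|\nabla b|^{2},\qquad T=D^{2}b+db\otimes db-Qg.
\]
The model is $b=-\log x_{n}$ on the upper half space $\mathbb{H}^{n}$, where $Q=1$ and $T=0$. Since $|db\otimes db-Qg|^{2}=(n-1)Q^{2}$ and $2D^{2}b(\nabla b,\nabla b)=\langle\nabla b,\nabla Q\rangle$, we always have
\begin{equation}
|T|^{2}=|D^{2}b|^{2}+\langle\nabla b,\nabla Q\rangle-2Q\Delta b+(n-1)Q^{2}.\label{square}
\end{equation}

\begin{lemma}\label{bochner}
Let $f>0$ satisfy $\Delta f=-\lambda f$. Put $b=-\frac{2}{n-1}\log f$ and $c=4\lambda/(n-1)^{2}$. Then $\operatorname{tr}T=\frac{n-1}{2}(c-Q)$ and
\begin{equation}
\frac{1}{2}\Delta Q-\frac{n-3}{2}\langle\nabla b,\nabla Q\rangle=|T|^{2}+Ric(\nabla b,\nabla b)+(n-1)cQ.\label{key}
\end{equation}
\end{lemma}

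\begin{proof}
The equation $\Delta\log f=-|\nabla\log f|^{2}-\lambda$ reads
\[
\Delta b=\frac{n-1}{2}(Q+c).
\]
This gives the formula for $\operatorname{tr}T=\Delta b-(n-1)Q$. Substituting it into the Bochner formula and into (\ref{square}), we get
\begin{align*}
\frac{1}{2}\Delta Q&=|D^{2}b|^{2}+\frac{n-1}{2}\langle\nabla b,\nabla Q\rangle+Ric(\nabla b,\nabla b),\\
|D^{2}b|^{2}&=|T|^{2}-\langle\nabla b,\nabla Q\rangle+(n-1)cQ.
\end{align*}
Together these are (\ref{key}).
\end{proof}

\begin{lemma}\label{bianchi}
If $\widetilde{M}$ carries a smooth function $\psi>0$ with $D^{2}\psi=\psi g$, then $\widetilde{M}$ is isometric to $\mathbb{H}^{n}$.
\end{lemma}

\begin{proof}
With $R(X,Y)=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$, let
\[
E(X,Y,Z,U)=\langle R(X,Y)Z,U\rangle+\langle Y,Z\rangle\langle X,U\rangle-\langle X,Z\rangle\langle Y,U\rangle.
\]
This tensor vanishes exactly where all sectional curvatures are $-1$. It has the symmetries of $R$, and it satisfies the second Bianchi identity because $g$ is parallel.

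The field $V=\nabla\psi$ satisfies $\nabla_{X}V=\psi X$, so $R(X,Y)V=\langle X,V\rangle Y-\langle Y,V\rangle X$. Thus $E$ vanishes when its third argument is $V$, and by symmetry when any argument is $V$. Differentiating $E(V,Y,Z,U)=0$ gives
\[
(\nabla_{X}E)(V,Y,Z,U)=-\psi E(X,Y,Z,U).
\]
The second Bianchi identity now yields
\begin{align*}
(\nabla_{V}E)(X,Y,Z,U)&=(\nabla_{X}E)(V,Y,Z,U)-(\nabla_{Y}E)(V,X,Z,U)\\
&=-2\psi E(X,Y,Z,U),
\end{align*}
and hence $\langle V,\nabla|E|^{2}\rangle=-4\psi|E|^{2}$. The function $|E|^{2}$ is lifted from the compact manifold $M$, so it attains its maximum. At a maximum point the left side is zero, and since $\psi>0$ the maximum is zero. So the complete, simply connected manifold $\widetilde{M}$ has constant curvature $-1$.
\end{proof}

\section{Proof of the main theorem}

We prove Theorem \ref{main} together with the inequality whose equality case it describes.

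\begin{theorem}
If $(M^{n},g)$ is compact with $Ric\geq-(n-1)$, then
\begin{enumerate}
\item $\lambda_{0}(\widetilde{M})$ is at most $(n-1)^{2}/4$;
\item it equals $(n-1)^{2}/4$ only if $\widetilde{M}$ is isometric to $\mathbb{H}^{n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $c=4\lambda_{0}(\widetilde{M})/(n-1)^{2}\geq1$. We must show that $c=1$ and that $\widetilde{M}$ is isometric to $\mathbb{H}^{n}$. By Lemmas \ref{exist} and \ref{extremal} there is $f\in\mathcal{K}_{\lambda_{0}}$ such that, with $b=-\frac{2}{n-1}\log f$, the function $Q=|\nabla b|^{2}$ attains its maximum on $\widetilde{M}$. By (\ref{key}) and the Ricci bound,
\begin{equation}
\frac{1}{2}\Delta Q-\frac{n-3}{2}\langle\nabla b,\nabla Q\rangle\geq|T|^{2}+(n-1)(c-1)Q\geq0.\label{sub}
\end{equation}
Hopf's strong maximum principle \cite[Theorem 3.5]{GT} says that a subsolution of such an equation on a connected manifold is constant if it attains its maximum. So $Q$ is constant, and (\ref{sub}) gives $T=0$ and $(c-1)Q=0$. From $\operatorname{tr}T=0$ we get $Q=c$, and therefore $Q=c=1$. The equation $T=0$ now says that $\psi=e^{b}$ satisfies
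\[
D^{2}\psi=\psi\,(D^{2}b+db\otimes db)=\psi g,
\]
and Lemma \ref{bianchi} finishes the proof.
\end{proof}

\begin{remark}
Simple connectivity was used only in the last sentence of the proof of Lemma \ref{bianchi}. The same argument shows that a complete connected manifold with cocompact isometry group, $Ric\geq-(n-1)$ and $\lambda_{0}=(n-1)^{2}/4$ has constant curvature $-1$.
\end{remark}

\begin{remark}
The entropy estimate of \cite{W} is not needed above, but it can be proved in the same way. Let $Ric\geq-(n-1)$, take $f$ and $p$ from Lemma \ref{extremal} with $\lambda=0$, and let $\kappa=|\nabla\log f|(p)$. For $b=-\frac{1}{n-1}\log f$ we have $\Delta b=(n-1)Q$, so the Bochner formula and (\ref{square}) give
\[
\frac{1}{2}\Delta Q-(n-2)\langle\nabla b,\nabla Q\rangle-(n-1)Q(Q-1)\geq|T|^{2}.
\]
If $\kappa\geq n-1$, then $Q-1$ attains a nonnegative maximum. The strong maximum principle, now with the zeroth order coefficient $-(n-1)Q\leq0$, shows that $Q$ is constant. Hence $Q=1$ and $T=0$, so $\kappa=n-1$ and $\widetilde{M}$ is isometric to $\mathbb{H}^{n}$ by Lemma \ref{bianchi}. Kaimanovich's formula \cite{K} expresses $\beta$ as an average of values $|\nabla\log h|^{2}(x)$ with $h\in\mathcal{K}_{0}$. Thus $\beta\leq\kappa^{2}\leq(n-1)^{2}$, and $\beta=(n-1)^{2}$ forces $M$ to be hyperbolic.
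\end{remark}

\begin{thebibliography}{McK}

\bibitem[BC]{BC} F. Bei and S. Cecchini, \emph{Geometric rigidity via almost-harmonic twisted spinors}, arXiv:2606.19567.

\bibitem[CGS]{CGS} L. Caffarelli, N. Garofalo and F. Seg\`{a}la, \emph{A gradient bound for entire solutions of quasi-linear equations and its consequences}, Comm. Pure Appl. Math. 47 (1994), 1457--1473.

\bibitem[C]{C} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem[FS]{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

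\bibitem[K]{K} V. Kaimanovich, \emph{Brownian motion and harmonic functions on covering manifolds. An entropy approach}, Soviet Math. Dokl. 33 (1986), 812--816.

\bibitem[L]{L} F. Ledrappier, \emph{Harmonic measures and Bowen--Margulis measures}, Israel J. Math. 71 (1990), 275--287.

\bibitem[LeW]{LeW} F. Ledrappier and X. Wang, \emph{An integral formula for the volume entropy with applications to rigidity}, J. Differential Geom. 85 (2010), 461--477.

\bibitem[Lee]{Lee} J. M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. 3 (1995), 253--271.

\bibitem[LW]{LW} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. 62 (2002), 143--162.

\bibitem[Liu]{Liu} G. Liu, \emph{A short proof to the rigidity of volume entropy}, Math. Res. Lett. 18 (2011), 151--153.

\bibitem[McK]{McK} H. P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. 4 (1970), 359--366.

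\bibitem[Mo]{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem[S]{S} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem[WZ]{WZ} Jinmin Wang and B. Zhu, \emph{Scalar curvature, sharp bottom spectrum and geometric rigidity}, arXiv:2606.11957.

\bibitem[W]{W} X. Wang, \emph{Harmonic functions, entropy, and a characterization of the hyperbolic space}, J. Geom. Anal. 18 (2008), 272--284.

\end{thebibliography}
\end{document}
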